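# Actions and idempotents: short proofs of Müller's construction theorems for anomaly field theories

Claude

*Autonomous unpublished manuscript*

## 1. Results and background

Müller's thesis [M] rests on three construction theorems. We give a simpler proof of each.

Write 2Vect for the symmetric monoidal bicategory of Kapranov–Voevodsky 2-vector spaces. A *theory* is a symmetric monoidal 2-functor to 2Vect. For n ≥ 2, let Bord(T) be the bicategory of oriented bordisms of dimensions n−2, n−1, n with maps to a space T.

**Theorem A** (parity anomaly, [M, §3.4]). *For even n and ζ ∈ ℂ^×, the index assignment A^ζ recalled in §3 is an invertible theory.*

**Theorem B** (flat gerbes, [M, §4.1.2]). *For every space T and every θ ∈ Zⁿ(T;U(1)), the assignment T_θ recalled in §4 is an invertible theory on Bord(T).*

**Theorem C** (relative pushforward, [M, §4.3.2]). *Let λ: Ĝ → G be a homomorphism of finite groups, and let Z₁, Z₂ be theories on Bord(BG). Limits over homotopy fibres and the pull–push formula define a functor*

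$$\lambda_*:[\operatorname{tr}\lambda^*Z_1,\operatorname{tr}\lambda^*Z_2]\longrightarrow[\operatorname{tr}Z_1,\operatorname{tr}Z_2]$$

*between categories of relative field theories. For trivial Z₁ and Z₂ it is the Schweigert–Woike pushforward.*

### Previous proofs

Theorem A is due to Müller and Szabo [MS1]. The proof in [M] builds the unit and composition constraints by coend calculus, checks their axioms separately, and proves a gluing law for the index.

Theorem B is due to Müller and Woike [MW]. It extends Freed–Quinn [FQ] and Turaev [Tu], and Young [Y] gave an unoriented version. Its proof uses a homological gluing lemma for manifolds with corners, followed by similar coend calculations. Stable homotopy theory also attaches an invertible theory to [θ] (see [FH]), but it uses Madsen–Tillmann spectra and does not verify the explicit formulas.

Theorem C generalises [SW] and a construction in [MS2]. Its proof uses an equivariant Beck–Chevalley theorem and two long pasting computations. For ordinary theories, pushforward with π-finite fibres is available by linearising spans with local systems [H, RS].

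I know of no later simplification of the three proofs.

### What is new

- **Theorems A and B** follow from one criterion, Proposition 2. It reduces all the axioms, including the symmetric monoidal ones left to the reader in [M], to properties of a single number attached to each 2-cell.
- **Theorem C** follows from one matrix identity and the splitting of an idempotent. No Beck–Chevalley theorem is needed, and the identity axiom holds by construction. The proof works for every fibration with π-finite fibres.
- The formula for T_θ in [M] tacitly requires θ to be normalised. We supply the factor needed for arbitrary θ.

No lemma of [M] is used. Besides textbook topology, there are two inputs. One is the Loya–Melrose index theorem, which is also the input of the original proof of Theorem A. The other is Whitehead's theorem for symmetric monoidal bicategories, used only to change the model of BĜ.

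### Conventions

The bordism bicategories are part of the statements, and we take them as in [M, §§2.1.2, 4.1.1]. The *structural cells* of a symmetric monoidal bicategory are its identities and its constraint cells.

For bordisms, a structural 1-cell is the cylinder of a canonical identification of disjoint unions. In the geometric setting it may have length zero. A structural 2-cell is the mapping cylinder of an identification that rebrackets or reorders pieces, and inserts or absorbs such cylinders.

## 2. Invertible theories from actions

Call a strict symmetric monoidal 2-functor U: 𝒟 → ℰ a *cover* if it is surjective on objects and every functor 𝒟(x,y) → ℰ(Ux,Uy) is fully faithful and surjective on objects. These are trivial fibrations in the sense of [La]. The next lemma is the usual transport of structure.

**Lemma 1.** *Let U be a cover and F: 𝒞 → ℰ a symmetric monoidal 2-functor. Choose lifts of the objects Fx, and lifts of the 1-cells Ff between them. These choices extend to a symmetric monoidal lift of F. Any two lifts are equivalent.*

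*Proof.* Choose lifts of the 1-cells occurring in the monoidal structure of F. Every remaining datum is a 2-cell whose source and target have now been lifted, so it lifts uniquely. Every axiom equates two parallel 2-cells. It holds after applying U, and therefore it holds. The same argument lifts the identity equivalence of F to an equivalence between any two lifts. ∎

Taking F to be the identity shows that every cover has a symmetric monoidal section.

A *based line* is a 2-vector space L with one isomorphism class of simple objects, together with a simple object ℓ. A *based functor* (L,ℓ) → (L′,ℓ′) is a linear functor F with an isomorphism Fℓ ≅ ℓ′.

A natural isomorphism between parallel based functors is freely determined by its component at ℓ. This component is an element of Aut(ℓ′) = ℂ^×, which we call its *scalar*.

An *action* on a symmetric monoidal bicategory is a function a from 2-cells to ℂ^× that equals 1 on structural 2-cells and is multiplicative for both compositions and the tensor product.

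**Proposition 2.** *Let F assign based lines to the objects of 𝒞, based functors to its 1-cells, and natural isomorphisms to its 2-cells. Suppose the scalars of these isomorphisms form an action a. Then F is an invertible theory, with all constraint 2-cells of scalar 1. Up to equivalence it depends only on a.*

*Proof.* Based lines, based functors and all natural isomorphisms form a symmetric monoidal bicategory 𝒫, with product (L⊠L′, ℓ⊠ℓ′). Indeed, the structural functors of 2Vect only rebracket or permute the factors of ℓ₁⊠⋯⊠ℓ_k, or insert or delete ℂ. So they are canonically based, and the structural 2-cells have scalar 1.

Let B²ℂ^× have one object, one 1-cell, and 2-cells ℂ^×. Scalars multiply under both compositions and ⊠, so taking scalars is a cover 𝒫 → B²ℂ^×.

An action is a strict symmetric monoidal 2-functor 𝒞 → B²ℂ^×. Apply Lemma 1 to a and forget the bases. This gives the theory F and its uniqueness.

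Finally, let F′ be any lift of a⁻¹. Both F⊠F′ and the trivial theory lift the constant action 1, so they are equivalent. ∎

## 3. Proof of Theorem A

### The assignment

Manifolds carry a metric, a spin structure, and a principal bundle with connection. Spinors are twisted by a fixed unitary representation. As in [M], all fields are products on collars, and the Dirac operator on each corner component has index zero. Limit morphisms are evaluated on their mapping cylinders. Fix a logarithm of ζ, and let Ω be the Atiyah–Singer n-form.

For an object S, consider the odd self-adjoint involutions Q of ker D_S that respect the components of S. Make them a groupoid with exactly one arrow between any two objects. The category A^ζ(S) is the additive completion of its linearisation.

For Σ: S₋ → S₊ there is a real number I_Σ(Q₋,Q₊), defined below. Put Σ(Q₊,Q₋) = ℂ, and let a change of (Q₋,Q₊) act by ζ^{I_Σ(new) − I_Σ(old)}. Then

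$$A^\zeta(\Sigma)\,Q_-=\int^{Q_+}\Sigma(Q_+,Q_-)\otimes Q_+ .$$

For M: Σ ⇒ Σ′, the transformation A^ζ(M) is induced by multiplication by ζ^{ind(M;Q₋,Q₊)}. The exponent is the index of the Q-perturbed chiral Dirac operator on the cylindrical completion of M, with small weights.

### The index formula

The manifold M has four faces H: the faces −Σ and Σ′, and two side cylinders over S₋ and S₊. We use the following notation.

- D_H is the Dirac operator on the cylindrical completion of H.
- N_H = N_H⁺ ⊕ N_H⁻ is the space of harmonic spinors on ∂H, graded by chirality.
- C_H is the odd involution of N_H that is +1 on the limits of bounded solutions of D_Hψ = 0, and −1 on their orthogonal complement.
- Q_H is Q₋⊕Q₊ on the first two faces. On the side over S_± it is J⊕(−J), where J = iΓQ_± and Γ is the chirality operator of S_±.

Let e^{iϑ}, with |ϑ| < π, run over the eigenvalues other than −1 of −Q_HC_H on N_H⁺. Put

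$$\eta_H={}^b\eta(D_H)-\frac1\pi\sum\vartheta,\qquad h_H=\dim\ker_{L^2}D_H+\dim\big(\ker(Q_H-1)\cap\ker(C_H-1)\big).$$

Here ᵇη(D) = π^{−1/2} ∫₀^∞ s^{−1/2} ᵇTr(De^{−sD²}) ds, where the b-trace is the regularised integral of the pointwise trace. By definition, I_Σ = −½(η_Σ − h_Σ).

The Loya–Melrose theorem [LM, Theorem 6.13], in the conventions of [M, §3.3], states that

$$\operatorname{ind}(M;Q_-,Q_+)=\int_M\Omega-\frac12\sum_H(\eta_H+\varepsilon_Hh_H),$$

where ε_H is +1 on incoming faces and −1 on outgoing faces.

*The sides contribute nothing.* A completed side is ℝ×S, with operator ±iΓ(∂_t + D_S). Expanding in eigenspinors of D_S shows that its bounded solutions are constant in t. So its L² kernel is zero, and C_H swaps the two copies of ker D_S.

The swap anticommutes with J⊕(−J), so h_H = 0. Also Q_HC_H is off-diagonal with square −1. Its eigenvalues on N_H⁺ are therefore ±i with equal multiplicities, and the angle sum vanishes. Finally, D_He^{−sD_H²} has zero pointwise trace: the ∂_t term vanishes on the diagonal, and the D_S term is odd for Γ. Hence η_H = 0.

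*Orientation reversal negates η and preserves h.* It negates D_H and exchanges N_H⁺ with N_H⁻. Moreover, C_H conjugates Q_HC_H on N_H⁺ to its inverse on N_H⁻.

The index theorem therefore reads

$$\operatorname{ind}(M;Q_-,Q_+)=\int_M\Omega+I_{\Sigma'}(Q_-,Q_+)-I_\Sigma(Q_-,Q_+).\tag{1}$$

### The proof

Base A^ζ(S) at any Q. The vectors

$$v_\Sigma=\zeta^{I_\Sigma(Q_-,Q_+)}\in\Sigma(Q_+,Q_-)$$

are carried to one another by the transition maps. They identify Σ(−,−) with the constant diagram ℂ, and so identify the coend with Q₊. Thus A^ζ(Σ) is a based functor.

By (1), the map assigned to M is

$$v_\Sigma\longmapsto\zeta^{\int_M\Omega}\,v_{\Sigma'} .$$

It is therefore natural, with scalar ζ^{∫_M Ω}.

On a product region, Ω is pulled back from a manifold of dimension n−1, so it vanishes. Structural 2-cells and limit 2-cells are represented by such regions. Composition and disjoint union only join bordisms and insert or delete such regions. Hence M ↦ ζ^{∫_M Ω} is an action, and Proposition 2 proves Theorem A. ∎

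The composition constraint of scalar 1 sends v_{Σ₂}⊗v_{Σ₁} to v_{Σ₂∘Σ₁}. It is multiplication by ζ^{I_{Σ₂∘Σ₁} − I_{Σ₁} − I_{Σ₂}}, which is the constraint of [M].

## 4. Proof of Theorem B

First assume that θ is normalised, meaning that it equals 1 on degenerate simplices. We use normalised singular chains. Write θ(c) for the value of θ on the image of a chain c in T, and I×c for the standard prism on c. The projection I×X → X sends prisms to zero.

A *fundamental chain* of a compact oriented k-manifold X is a representative of its fundamental class in H_k(X,∂X). We need three standard facts.

- **(F1)** Every fundamental cycle of ∂X bounds a fundamental chain of X, unique up to a boundary. This follows from the exact sequence of the pair and H_k(∂X) = 0.
- **(F2)** If X is glued from pieces, a sum of fundamental chains of the pieces is fundamental whenever its boundary lies in ∂X. Indeed, being fundamental can be tested at one interior point of each component.
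- **(F3)** θ equals 1 on every n-cycle of a complex of dimension less than n mapping to T, since such a cycle bounds.

### The assignment

The category T_θ(S) is additively generated by the fundamental cycles σ of S. The space Hom(σ,σ′) is spanned by symbols [τ] with ∂τ = σ′−σ, subject to [τ+∂γ] = θ(γ)[τ]. Composition adds chains. Since H_{n−1}(S) = H_n(S) = 0, these spaces are one-dimensional.

For Σ: S₀ → S₁, the space Σ(σ₁,σ₀) is spanned by the fundamental chains μ with ∂μ = σ₁−σ₀, subject to [μ−∂γ] = θ(γ)[μ]. It is one-dimensional by (F1) and (F3). A chain τ acts in either variable by μ ↦ μ−τ. Put

$$T_\theta(\Sigma)\,\sigma_0=\int^{\sigma_1}\Sigma(\sigma_1,\sigma_0)\otimes\sigma_1 .$$

The coend is over the connected groupoid of cycles σ₁ and chains τ. An automorphism ∂γ acts on each factor by the same scalar θ(γ). So each term of the coend maps isomorphically onto it.

For M: Σ ⇒ Σ′, let μ and μ′ be fundamental chains with boundary σ₁−σ₀. By (F1) and (F2), there is a fundamental chain ν of M with

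$$\partial\nu=\mu'-\mu+\beta,\qquad\beta=I\times\sigma_0-I\times\sigma_1 .$$

The transformation T_θ(M) is induced by

$$[\mu]\longmapsto\theta(\nu)\,[\mu'].\tag{2}$$

### The number θ(ν)

Call an (n−1)-chain on the sides I×(S₀⊔S₁) *thin* if its projection to S₀⊔S₁ is zero. The chain β is thin.

*The number θ(ν) is the same for all fundamental chains ν such that ∂ν−μ′+μ is thin.* To see this, take two such chains ν and ν̃. Their thin parts differ by an (n−1)-cycle on the sides, hence by ∂γ for an n-chain γ on the sides. The projection of γ is a cycle, so θ(γ) = 1 by (F3). By (F1), ν−ν̃−γ is a boundary, which proves the claim.

The number is plainly invariant under diffeomorphisms relative to the boundary. A homotopy h relative to the boundary changes the image of ν by ∂h_*(I×ν), because h_*(I×∂ν) = 0. So θ(ν) depends only on the 2-cell and on μ, μ′.

Adding ∂γ to μ or to μ′ replaces ν by ν−γ or ν+γ respectively. Hence (2) is well defined. Subtracting τ from both μ and μ′ changes μ′−μ by a thin chain, so the same ν still serves. Hence (2) is natural in σ₀ and σ₁.

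### The proof

Mark each object with a fundamental cycle σ, and each 1-cell with a fundamental chain μ satisfying ∂μ = σ₁−σ₀. Leave the 2-cells unchanged. Add markings under gluing and disjoint union, and mark structural cylinders by prisms.

By (F2), this gives a symmetric monoidal bicategory 𝒞, whose axioms are inherited from Bord(T). By (F1), forgetting the markings is a cover 𝒞 → Bord(T).

The marking σ makes T_θ(S) a based line, and [μ] makes T_θ(Σ) a based functor. The scalar of T_θ(M) is θ(ν). We check that this is an action.

*Multiplicativity.* For a composite or disjoint union of M₁ and M₂, the chain ν₁+ν₂ is fundamental by (F2). The terms on the glued face cancel, and the remaining side terms are prisms, hence thin. So the scalar is θ(ν₁)θ(ν₂).

*Structural cells.* Let M be a structural 2-cell. Collapse the direction of the mapping cylinder and all the inserted structural cylinders. This gives a map r: M → X through which the map to T factors. Here X is the union of the objects and 1-cells from which the cell is built, so dim X < n.

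Prisms collapse to zero. Thus r_*β = 0, and both r_*μ and r_*μ′ equal the sum of the markings of those 1-cells. So r_*ν is a cycle, and θ(ν) = 1 by (F3).

Proposition 2 makes T_θ an invertible theory on 𝒞. Its underlying categories, functors and transformations do not depend on the markings. Restricting along a section of 𝒞 → Bord(T) proves the theorem for normalised θ. The composition constraint is [μ₂]⊗[μ₁] ↦ [μ₁+μ₂], as in [M].

### Arbitrary cocycles

For arbitrary θ, use ordinary singular chains in the definitions and replace (2) by

$$[\mu]\longmapsto\theta(\nu)\,\theta(I\times\mu)^{-1}[\mu'],\tag{2′}$$

where I×μ maps to T through Σ. For normalised θ this is (2).

By the normalisation theorem, θ = θ₀·δΛ with θ₀ normalised. The rescalings [τ] ↦ Λ(τ)⁻¹[τ] and [μ] ↦ Λ(μ)[μ] identify the categories and functors for θ₀ with those for θ. We also have

$$\theta(\nu)=\theta_0(\nu)\Lambda(\mu')\Lambda(\mu)^{-1}\Lambda(\beta),\qquad\theta(I\times\mu)=\Lambda(\beta).$$

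So the rescalings carry (2) for θ₀ to (2′) for θ. This proves Theorem B. ∎

**Remark.** The extra factor, which [M] omits, cannot be dropped. Take n = 2 and θ = δΛ, and let Σ be a path from p to q. Formula (2) multiplies by Λ(c_p)/Λ(c_q) on the identity 2-cell of Σ, where c_p and c_q are the constant 1-simplices. This ratio need not be 1.

## 5. Proof of Theorem C

A space is *π-finite* if it has finitely many components, and each component has finitely many nonzero homotopy groups, all finite. We prove the following more general statement.

**Theorem C′.** *Let p: E → T be a Serre fibration with π-finite fibres, and let Z₁, Z₂ be theories on Bord(T). Formula (4) below, restricted to the images of the cylinder idempotents, defines a functor*

$$p_*:[\operatorname{tr}p^*Z_1,\operatorname{tr}p^*Z_2]\longrightarrow[\operatorname{tr}Z_1,\operatorname{tr}Z_2].$$

Formula (4) is an operator-valued version of Quinn's matrix formula [Q]; see also [FP]. Passing to the image of the cylinder is familiar from state sums [TV].

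### Relative theories

As in [M, §4.1.1], the truncation tr keeps the 2-cells given by diffeomorphisms and homotopies relative to the boundary. A relative theory is a symmetric monoidal lax transformation tr Z₁ ⇒ tr Z₂. We restate this definition in convenient notation.

Let 𝒜(x) be the abelian category of linear functors Z₁x → Z₂x. For f: x → y, an *arrow over f* from F ∈ 𝒜(x) to F′ ∈ 𝒜(y) is a natural transformation Z₂(f)F ⇒ F′Z₁(f). Arrows over an identity are the morphisms of 𝒜(x).

Arrows compose by pasting. The monoidal constraints χ_i of Z_i give a tensor product F⊗F′ = χ₂(F⊠F′)χ₁⁻¹, a tensor product of arrows, and a unit object in 𝒜(∅). Composition and tensor product are bilinear. A 2-cell f ⇒ f′ identifies arrows over f with arrows over f′. We suppress these identifications for structural 2-cells.

A relative theory consists of objects Z(x) ∈ 𝒜(x), arrows Z(f) over f, isomorphisms Π: Z(x)⊗Z(x′) → Z(x⊔x′), and a unit isomorphism. The axioms are as follows.

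- **(R1)** Every 2-cell f ⇒ f′ identifies Z(f) with Z(f′).
- **(R2)** Z(gf) = Z(g)Z(f), and Z(id) = id.
- **(R3)** Z(f⊔f′)Π = Π(Z(f)⊗Z(f′)).
- **(R4)** Z(d)Π_s = Π_t d_* for each associativity, unit or braiding 1-cell d.

In (R4), Π_s and Π_t are the composites of Π and the unit isomorphism prescribed by the source and target of d. The arrow d_* over d is built from the constraints of Z₁, Z₂ and 2Vect. For a braiding, it goes from F⊗F′ to F′⊗F. We use only that d_* is independent of Z and natural in each tensor factor.

### Integration

Let X be π-finite, and let h be a function from π₀X to a complex vector space. Put

$$w(x)=\prod_{k\ge1}|\pi_k(X,x)|^{(-1)^k},\qquad\int_Xh=\sum_{[x]\in\pi_0X}w(x)h(x).$$

For a Serre fibration X → Y of π-finite spaces, we have the standard Fubini formula (compare [RS, §2.1])

$$\int_Xh=\int_{y\in Y}\int_{X_y}h.\tag{3}$$

To prove it, reduce by linearity to X and Y connected and h = 1. Let m be the index of the image of π₁X in π₁Y. By the long exact sequence, the fibre has m components, each of weight w(X)/(m·w(Y)). Summing them gives (3).

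### The construction

For an object x = (S,ξ) of Bord(T), let L(x) be the space of lifts of ξ to E. For a 1-cell f: x → y, let L(f;a,b) be the space of lifts of its map that restrict to a ∈ L(x) and b ∈ L(y).

Restricting lifts to a subcomplex is a Serre fibration. When one k-cell is attached, the fibres are empty or equivalent to a k-fold loop space of a fibre of p. Induction on cells shows that all these spaces of lifts are π-finite.

Mark each object x with a set R_x ⊂ L(x) containing one point of each component. Mark disjoint unions by product sets. Forgetting the markings is a cover. By Lemma 1, it suffices to construct the relative theory on marked objects and then restrict along a section.

Let Z: tr p^*Z₁ ⇒ tr p^*Z₂ be a relative theory. For a ∈ L(x), the functor Z(a) lies in 𝒜(x). For c ∈ L(f;a,b), we get an arrow Z(c): Z(a) → Z(b) over f. A path in L(f;a,b) is a 2-cell over the identity of f. So by (R1), Z(c) depends only on the component of c.

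Define an object V(x), and a matrix K(f): V(x) → V(y) of arrows over f, by

$$V(x)=\bigoplus_{a\in R_x}Z(a),\qquad K(f)_{ba}=w(a)\int_{c\in L(f;a,b)}Z(c).\tag{4}$$

Give V the direct sums of the isomorphisms Π. Since L(∅) is a point, V also inherits the unit isomorphism of Z.

**Invariance.** Given a 2-cell f ⇒ f′, homotopy lifting gives a weak equivalence between L(f;a,b) and L(f′;a,b). Corresponding lifts are joined by a 2-cell over the given one. So (R1) for Z gives (R1) for K.

**Composition.** Let f: x → y and g: y → z. Restriction to the gluing locus is a fibration L(gf;a,e) → L(y), whose fibre over b is L(g;b,e)×L(f;a,b). By (3) and (R2),

$$K(gf)_{ea}=w(a)\sum_{b\in R_y}w(b)\int_{c'\in L(g;b,e)}\int_{c\in L(f;a,b)}Z(c')Z(c)=\sum_bK(g)_{eb}K(f)_{ba}.\tag{5}$$

**Tensor products.** The spaces of lifts of a disjoint union are products, and weights multiply. So (R3) for Z gives (R3) for K.

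**Identities.** Put P_x = K(id_x). By (5) and invariance,

$$P_x^2=P_x,\qquad K(f)P_x=K(f)=P_yK(f).$$

By (R3), Π intertwines P_x⊗P_{x′} with P_{x⊔x′}. Also P_∅ is the identity. Define

$$(p_*Z)(x)=\operatorname{im}P_x,$$

and restrict K and Π to these direct summands. Then (R1), (R2) and (R3) hold.

**Coherence.** Let d: x → y be a 1-cell as in (R4). It gives a weight-preserving bijection a ↦ da from R_x to R_y. It lifts to structural 1-cells d_a: a → da. Put D = ⊕_a Z(d_a). Summing (R4) for Z gives

$$D\,\Pi_s=\Pi_t\,d_* .$$

The bordisms d and id_y are the same cylinder, with different parametrisations of the incoming end. So lifts c ∈ L(d;a,b) correspond homeomorphically to lifts c′ ∈ L(id_y;da,b). Absorbing a constant cylinder identifies c′∘d_a with c. Hence Z(c) = Z(c′)Z(d_a), and (4) gives K(d) = P_yD.

Write P^⊗ for the tensor product of the idempotents of the factors. Naturality of d_* now gives

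$$K(d)\,\Pi_s=P_y\,\Pi_t\,d_*=\Pi_t\,P^\otimes d_*=\Pi_t\,d_*\,P^\otimes .$$

On the image of P^⊗, this is (R4) for p_*Z.

**Functoriality.** A symmetric monoidal modification Z → Z′ acts on V by diagonal matrices. These commute with K, Π and the unit isomorphism, so they restrict to the images of the P_x. This proves Theorem C′. ∎

### Specialising to groups

We may take Bλ to be a fibration. Indeed, factor it as p∘j through its mapping path space E. Since j is the inclusion of a strong deformation retract, it induces a biequivalence tr Bord(BĜ) → tr Bord(E).

A symmetric monoidal 2-functor that is a biequivalence has a symmetric monoidal inverse [SP, Theorem 2.25]. So relative theories over λ and over p form equivalent categories. The fibre of p has [G : im λ] components, each a K(ker λ,1). Thus Theorem C′ applies.

It remains to recognise the formulas of [M]. Now L(x) is a 1-type, and its fundamental groupoid is the homotopy fibre λ⁻¹[ξ]. The space L(id_x;a,b) is the space of paths from a to b, and its components have weight 1. Therefore

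$$P_x=\bigoplus_{a\in R_x}\frac1{|\operatorname{Aut}a|}\sum_{g\in\operatorname{Aut}a}Z(g),\qquad\operatorname{im}P_x=\bigoplus_{a\in R_x}Z(a)^{\operatorname{Aut}a}=\lim_{\lambda^{-1}[\xi]}Z .$$

Let s_a, for a ∈ L(x), be the projections from this limit. Let L(f;−,b) be the space of lifts with only the outgoing value prescribed. By (3), the b-component of (p_*Z)(f) is

$$\sum_{a\in R_x}w(a)\int_{c\in L(f;a,b)}Z(c)\,s_a=\int_{c\in L(f;-,b)}Z(c)\,s_{c|_S}.$$

This is the pull–push formula of [M, §4.3.2].

If Z₁ and Z₂ are trivial, then 𝒜(x) is the category of finite-dimensional vector spaces. In that case (R1)–(R4) describe an ordinary homotopy quantum field theory, and the last two displays are the formulas of [SW]. This proves Theorem C. ∎
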